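# Smooth generative models in growing ambient dimension: exact minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schreuder, Brunel and Dalalyan bounded the error of a generative model learned from noisy and contaminated observations of a smooth image of the $d$-dimensional unit cube. Their bound contains an unspecified function of the ambient dimension $D$. We determine the minimax risk of their problem jointly in the sample size $n$, the dimension $D$, the noise level and the contamination rate. The generator is only assumed to be $\beta$-smooth. The risk has a phase transition at $D=n^{1/(2\beta+d-2)}$, and learning remains possible almost up to $D=n^{\beta/d}$. The bounds match up to constants when the smoothness of the test functions differs from $d/2$ and $D\le n^{\beta/d-\kappa}$ for some fixed $\kappa>0$. In all other cases they match up to one logarithm.

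## 1. Introduction

A generative model turns a low-dimensional random input into a high-dimensional output. If the data arise in this way, one hopes that the number of examples needed depends mainly on the latent dimension $d$, and only mildly on the ambient dimension $D$.

Schreuder, Brunel and Dalalyan (2021) made this precise. When the generator and the test functions are both $\alpha$-smooth, their main theorem gives a stochastic error of order $n^{-\alpha/d}\vee n^{-1/2}$, with a logarithm when $d=2\alpha$. The constant in front depends on $D$ in an unspecified way. In the applications that motivate the model, $D$ can be as large as a power of $n$, and this constant may then outweigh the rate.

We determine the role of $D$. For $\alpha$-smooth test functions and a $\beta$-smooth generator, put

$$
\Psi(n,D)=
\begin{cases}
D^{\alpha}\,n^{-\frac{\alpha+\beta-1}{2\beta+d-2}}\ \vee\ D^{d/2}n^{-1/2}, & D\le n^{\frac1{2\beta+d-2}},\\[4pt]
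1\wedge\big(D^{d}n^{-\beta}\big)^{\frac1{2\beta+d}}, & D> n^{\frac1{2\beta+d-2}}.
\end{cases}\tag{1}
$$

We show that, at noise level $\sigma$ and contamination rate $\varepsilon$, the minimax risk is of order
$$1\wedge\big(\sqrt D\,\sigma+\varepsilon+\Psi(n,D)\big),$$
with constants independent of $(n,D,\sigma,\varepsilon)$. A factor $\log n$ remains between our bounds when $\alpha=d/2$, and when $D$ is close to $n^{\beta/d}$.

We write $\mathcal U_d$ for the uniform distribution on $[0,1]^d$ and $g\sharp P$ for the image of $P$ under $g$. The norm $\|\cdot\|$ of a matrix or a tensor is always the Hilbert–Schmidt norm.

Section 2 reviews earlier work and Section 3 states the problem. Section 4 treats the empirical risk minimizer. Section 5 contains the main results and Section 6 lists open questions. The proofs are in Section 7.

## 2. Related work (and contributions)

For fixed $D$, the exponent of $n$ in (1) is not new. Tang and Yang (2023) obtained it, up to logarithms, for smooth densities on submanifolds. For the Wasserstein distance $\mathsf W_1$ and general generators, Lee, Kwon and Chae (2022) proved the lower bound $n^{-\beta/(2\beta+d-2)}$. The closest result is that of Stéphanovitch, Aamari and Levrard (2024). They attain the first line of (1) for arbitrary $\beta$-smooth generators on the torus when $1\le\alpha\le\beta$. Their bound is for clean data, carries a power of $\log n$, and has a constant depending on $D$.

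Less is known when $D$ grows. Vardanyan et al. (2024) give a $D$-free bound of order $n^{-1/d}$ in $\mathsf W_1$ for Lipschitz generators. Faster $\mathsf W_1$ rates that do not deteriorate with $D$ are available on manifolds of positive reach with a density bounded from below; see Divol (2022) and Azangulov, Rousseau and Deligiannidis (2024). These geometric assumptions exclude folds, self-intersections and degenerate Jacobians, all of which we allow.

To our knowledge, the following are new:

- the sharp dependence on $D$ for smooth test functions;
- the second regime in (1);
- a bound free of logarithms that holds uniformly in $D$, under adversarial noise and contamination.

We borrow several tools. Selecting one optimal test per pair of candidates goes back to Yatracos (1985), and is used in this model by Lee et al. and by Stéphanovitch et al. We use the projections of Johnson and Lindenstrauss (1984). Averaging partitions of unity over scales, so that local growth rates telescope, comes from the theory of Lipschitz extension (Lee and Naor, 2005). Dimension-free estimates for Gaussian weights also drive the work of Azangulov et al. The main new device is the random map of Lemma 7.5.

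## 3. Problem statement

We keep the observation model of Schreuder et al.

**Assumption A.** There are a map $g^*:[0,1]^d\to[0,1]^D$, independent variables $U_1,\dots,U_n\sim\mathcal U_d$ and random vectors $\xi_i$ with $\mathbf E\|\xi_i\|_2\le\sigma$, such that $X_i=g^*(U_i)+\xi_i$ for at least $(1-\varepsilon)n$ indices $i$.

The noise, the positions of the outliers and their values may depend on the whole latent sample. The target is $P^*=g^*\sharp\,\mathcal U_d$.

Let $\alpha\ge1$ be an integer. The class $\mathcal F$ consists of the $C^\alpha$ functions on $[0,1]^D$ whose partial derivatives of order $0,\dots,\alpha$ are bounded by $1$. The risk of a generator $g$ is
$$R(g)=\mathsf d_{\mathcal F}(g\sharp\,\mathcal U_d,P^*),\qquad \mathsf d_{\mathcal F}(P,Q)=\sup_{f\in\mathcal F}\Big|\int f\,dP-\int f\,dQ\Big|.$$

Let $\beta\ge1$ be real and $L\ge1$. A function on $[0,1]^d$ is *$(\beta,L)$-smooth* if its partial derivatives of order less than $\beta$ are bounded by $L$, and those of order $\lceil\beta\rceil-1$ are Hölder with exponent $\beta+1-\lceil\beta\rceil$ and constant $L$ for the $\ell_1$ distance. Let $\mathcal G^*_\beta$ be the set of maps into $[0,1]^D$ all of whose coordinates are $(\beta,L)$-smooth. The generators in Theorem 2 of Schreuder et al. belong to $\mathcal G^*_\alpha$.

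Let $\mathcal G$ be any class of maps into $[0,1]^D$, and let $\tilde P$ be a pilot estimator of $P^*$. If $\hat g$ minimizes $\mathsf d_{\mathcal F}(g\sharp\,\mathcal U_d,\tilde P)$ over $\mathcal G$, the triangle inequality gives
$$R(\hat g)\le\inf_{g\in\mathcal G}R(g)+2\,\mathsf d_{\mathcal F}(\tilde P,P^*).\tag{2}$$
We assume that the minimum is attained. It remains to choose the pilot.

## 4. Warming up: the dimension in the bound for the empirical risk minimizer

The empirical risk minimizer $\hat g^{\rm ERM}$ uses as pilot the empirical distribution of the data, projected onto $[0,1]^D$.

**Theorem 1.** *Let Assumption A hold with $g^*\in\mathcal G_1^*$. There is $C=C(\alpha,d,L)$ such that*
$$\mathbf E R(\hat g^{\rm ERM})\le\inf_{g\in\mathcal G}R(g)+C\Big\{\sqrt D\sigma+\varepsilon+\big(D^\alpha n^{-\alpha/d}\vee D^{d/2}n^{-1/2}\big)\big(1+\mathbb 1_{d=2\alpha}\log n\big)\Big\}.$$

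The proof expands the test function on dyadic latent cubes and estimates the local moments of the data. That Lipschitz regularity suffices for this rate in $n$ is essentially known; see Huang et al. (2022).

Two features should be noted. The bound does not improve with the smoothness of $g^*$, and it is void as soon as $D\ge n^{1/d}$. The next section removes both limitations.

## 5. Main result: the minimax risk in all four parameters

Fix $\kappa>0$ and $n\ge2$. Set $\omega_n=1$ if $\alpha\ne d/2$ and $D\le n^{\beta/d-\kappa}$, and $\omega_n=\log n$ otherwise.

**Theorem 2.** *There is an estimator $\tilde g_n\in\mathcal G_\beta^*$, which does not use $\sigma$ or $\varepsilon$, with the following property. Let Assumption A hold with $g^*\in\mathcal G^*_\beta$. For every class $\mathcal G$, the generator $\hat g$ fitted to the pilot $\tilde g_n\sharp\,\mathcal U_d$ satisfies*
$$\mathbf E R(\hat g)\le\inf_{g\in\mathcal G}R(g)+C\big(\sqrt D\,\sigma+\varepsilon+\omega_n\Psi(n,D)\big),$$
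*where $C$ depends only on $(\alpha,\beta,d,L,\kappa)$.*

None of the three terms can be improved.

**Theorem 3.** *Let $D\ge d$. There is $c=c(\alpha,\beta,d)>0$ such that, for every estimator $\hat P$,*
$$\sup\ \mathbf E\,\mathsf d_{\mathcal F}(\hat P,P^*)\ge c\,\Big\{1\wedge\big(\sqrt D\,\sigma+\varepsilon+\Psi(n,D)\big)\Big\}.$$
*The supremum is over all data distributions that satisfy Assumption A with $g^*\in\mathcal G^*_\beta$.*

Consider the setting of Schreuder et al. with $2\le\alpha=\beta<d/2$. Their term $c(\alpha,d,D)\,n^{-\alpha/d}$ is replaced by $D^\alpha n^{-(2\alpha-1)/(2\alpha+d-2)}$ in the first regime, and by $(D^dn^{-\alpha})^{1/(2\alpha+d)}$ in the second. Up to logarithms, a small fixed accuracy requires $n\asymp D^{d/\beta}$ observations, whereas Theorem 1 needs $n\gtrsim D^d$.

Theorem 3 also shows that the noise term $L\sigma$ in Theorem 2 of Schreuder et al. needs a factor $\sqrt D$. The elements of $\mathcal F$ are $1$-Lipschitz for the $\ell_1$ norm, but not for the Euclidean norm.

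Theorem 2 follows by rescaling from a statement in which the dimension does not appear.

**Theorem 4.** *Let $(H,|\cdot|)$ be a Euclidean space of any finite dimension, $\mathcal X\subset H$ a convex body, and $\Lambda\ge1$. Let $\mathcal F$ be the set of $f\in C^\alpha(\mathcal X)$ with $\|\nabla^if\|\le1$ for $0\le i\le\alpha$. Let $\mathcal G^*$ be a set of maps $[0,1]^d\to\mathcal X$ that are $(\beta,\Lambda)$-smooth for the norm $|\cdot|$. There is an estimator $\tilde g_n\in\mathcal G^*$, which does not use $\bar\sigma$ or $\varepsilon$, such that under Assumption A in $H$, with $g^*\in\mathcal G^*$ and $\mathbf E|\xi_i|\le\bar\sigma$,*
$$\mathbf E\,\mathsf d_{\mathcal F}(\tilde g_n\sharp\,\mathcal U_d,P^*)\le C(\alpha,\beta,d,\kappa)\big(\bar\sigma+\varepsilon+\omega_n\Psi(n,\Lambda)\big).$$
*Here $\omega_n$ is defined with $\Lambda$ in place of $D$.*

For instance, take $\alpha=1$, $d\ge3$ and $\Lambda$ fixed. The $\mathsf W_1$ risk is then $O(\bar\sigma+\varepsilon+n^{-\beta/(2\beta+d-2)})$, uniformly over all ambient dimensions.

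The proof splits a test function into three bands of scales. The coarse band is controlled by the empirical measure. The fine band is controlled by a Yatracos family after a random projection. Both steps lose logarithms, but both have room to spare.

The middle band has no room, since the projected model has logarithmically too many parameters. We therefore compose the tests with a random map that barely moves the data, and whose derivative is essentially of bounded rank. This brings the number of relevant parameters down to the right order.

## 6. Conclusion and outlook

We have found the minimax risk of the model of Schreuder et al. as a function of $(n,D,\sigma,\varepsilon)$. We do not determine the exact logarithmic factor when $\alpha=d/2$, or when $D$ lies between $n^{\beta/d-\kappa}$ and $n^{\beta/d}$. Our estimator uses $(\alpha,\beta,d,L)$, and we make no claim about its computational cost. We also do not decide whether the empirical risk minimizer over a well-chosen class attains the optimal rate.

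## 7. Proofs

Sections 7.1–7.7 use the setting of Theorem 4. We write $\Psi=\Psi(n,\Lambda)$ and $\ell=\log n$. Constants $c,C$ depend only on $(\alpha,\beta,d,\kappa)$. The loss is at most $2$ and $\Psi\ge n^{-1/2}$, so we may assume that $n$ is large and that $\Lambda\le n^{\beta/d}$.

### 7.1 Construction of the estimator

Let $\Gamma$ be the set of centres of the dyadic cubes of level $\lceil(\beta+1)\log_2n\rceil$. Let $\bar U_i\in\Gamma$ be the rounding of $U_i$. Rounding moves $g(U_i)$ by at most $C/n$, so we may replace $g\sharp\,\mathcal U_d$ by the law $P_g$ of $g(\bar U_1)$.

For $\mathbf u\in\Gamma^n$ and $F:\Gamma\to\mathbb R$, put
$$\operatorname{dev}_{\mathbf u}(F)=\Big|\frac1n\sum_iF(u_i)-\mathbf EF(\bar U_1)\Big|.$$
We omit the subscript when $\mathbf u=\bar{\mathbf U}$. For a linear space $\mathcal V$ and functions $F_1,\dots,F_N$, the Cauchy–Schwarz and Hoeffding inequalities give
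$$\mathbf E\sup_{F\in\mathcal V,\ |F|\le a}\operatorname{dev}(F)\le a\sqrt{\frac{\dim\mathcal V}n},\qquad 
\mathbf E\max_{i\le N}\operatorname{dev}(F_i)\le C\max_i\|F_i\|_\infty\sqrt{\frac{\log 2N}n}.\tag{3}$$

**Proposition 1.** *There is a function $\Delta:\mathcal G^*\times\Gamma^n\to[0,\infty)$ such that $\mathbf E\Delta(g,\bar{\mathbf U})\le C\omega_n\Psi$ for every $g$, and*
$$\mathsf d_{\mathcal F}(P_g,P_{g'})\le C\Big\{\Psi+\Delta(g,\mathbf u)+\Delta(g',\mathbf u')+\frac1n\sum_i1\wedge|g(u_i)-g'(u_i')|\Big\}\tag{4}$$
*for all $g,g',\mathbf u,\mathbf u'$.*

*Proof of Theorem 4.* Let $(\tilde g_n,\tilde{\mathbf u})$ minimize, up to $1/n$, the criterion
$$\Delta(g,\mathbf u)+\frac1n\sum_i1\wedge|X_i-g(u_i)|.$$
If the data are first rounded to a countable $1/n$-net, any such choice is measurable. By (4) and the triangle inequality, $\mathsf d_{\mathcal F}(P_{\tilde g_n},P_{g^*})$ is at most $C$ times the sum of $\Psi$ and the criterion at $(g^*,\bar{\mathbf U})$. That criterion has expectation at most $C\omega_n\Psi+\bar\sigma+\varepsilon+C/n$. ∎

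*Proof of Theorem 2.* Equip $\mathbb R^D$ with $|x|=\sqrt D\|x\|_2$. The vectors $e_j/\sqrt D$ are orthonormal, so a function in the class of Section 3 satisfies
$$\|\nabla^if\|^2=D^{-i}\sum_{j_1,\dots,j_i}(\partial_{j_1}\cdots\partial_{j_i}f)^2\le1.$$
Theorem 4 applies with $\Lambda=LD$, $\bar\sigma=\sqrt D\sigma$ and $\kappa/2$ in place of $\kappa$. The function $\Psi(n,\cdot)$ is continuous and piecewise a power, so $\Psi(n,LD)\le L^C\Psi(n,D)$. Conclude by (2). ∎

We now prepare the proof of Proposition 1. Let $\Omega=\Gamma\times\{\pm1\}$, equipped with the sum of the two uniform probabilities. Let $\varsigma$ be the sign coordinate, and put $\nu F=\int\varsigma F$.

Given $g$ and $g'$, let $G$ equal $g$ on the first copy of the cube and $g'$ on the second, and let $\mathcal S=G(\Omega)$. We must bound $\nu(f\circ G)$ for $f\in\mathcal F$. Every function $\psi$ on $\mathcal S$ satisfies
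$$|\nu(\psi\circ G)|\le\operatorname{dev}_{\mathbf u}(\psi\circ g)+\operatorname{dev}_{\mathbf u'}(\psi\circ g')+\frac1n\sum_i|\psi(g(u_i))-\psi(g'(u'_i))|.\tag{5}$$

Put $r_j=\Lambda2^{-j}$. There are two regimes.

- In the *low regime*, $\Lambda\le n^{1/(2\beta+d-2)}$. Let $J=\lceil\log_2n^{1/(2\beta+d-2)}\rceil$ and $r=r_J$.
- In the *high regime*, $\Lambda>n^{1/(2\beta+d-2)}$. Let $J=\lceil\log_2(\Lambda^2n)^{1/(2\beta+d)}\rceil$ and $r=1$. Here $\Psi$ does not depend on $\alpha$ and $\mathcal F$ decreases with $\alpha$, so we take $\alpha=1$.

In both regimes set
$$M=2^{Jd},\qquad\theta=\sqrt{M/n},\qquad\eta=\Lambda2^{-J\beta}.$$
Then $r\le1$, $\ n^c\le M\le Cn$, $\ \eta\asymp r\theta$ and $\Psi\asymp r^{\alpha\wedge(d/2)}\theta$.

We distinguish three cases.

- **Case I:** the low regime with $\beta=1$ or $\alpha\ge d/2$.
- **Case II:** the high regime with $\Lambda>n^{\beta/d-\kappa}$.
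- **Case III:** everything else. Here $\theta\le n^{-c}$ and $\Psi\asymp r^\alpha\theta\asymp r^{\alpha-1}\eta$.

### 7.2 The empirical measure: Theorem 1 and Case I

For $0<R\le1$, let $\mathcal C_g$ be the set of smooth functions $\varphi$ on $H$ such that $\|\nabla^i\varphi\|\le1\vee R^{\alpha-i}$ on $g([0,1]^d)$ for all $i\le\alpha+d$.

**Lemma 7.1.** *Let $g$ be $C\Lambda$-Lipschitz, with $\Lambda\le n^{1/d}$. Then:*

(a) $\mathbf E\sup_{\varphi\in\mathcal F}\operatorname{dev}(\varphi\circ g)\le C(\Lambda^\alpha n^{-\alpha/d}\vee\Lambda^{d/2}n^{-1/2})(1+\mathbb 1_{d=2\alpha}\ell)$.

(b) *If $\alpha<d/2$, then* $\mathbf E\sup_{\varphi\in\mathcal C_g}\operatorname{dev}(\varphi\circ g)\le CR^{\alpha-d/2}\Lambda^{d/2}n^{-1/2}$.

*Proof.* Consider the levels $\lceil\log_2\Lambda\rceil\le j\le\lceil\log_2n^{1/d}\rceil$. On a cube $Q$ of level $j$ with centre $c_Q$, let $F_j(u)$ be the Taylor polynomial of $\varphi$ at $g(c_Q)$, evaluated at $g(u)$. Its degree is $\alpha-1$, except in (b) when $r_j\le R$, where it is $\alpha+d-1$. Put $F_j=0$ before the first level.

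Let $m_j=r_j^\alpha$ in (a), and $m_j=r_j^\alpha(1\wedge r_j/R)^d$ in (b). Apply Taylor's formula along the images of latent segments, which are curves of length at most $Cr_j$. It gives $|\varphi\circ g-F_j|\le Cm_j$ and, on $Q$,
$$F_j-F_{j-1}=\sum_i\Big\langle\Xi_{Q,i},\Big(\frac{g-g(c_Q)}{r_j}\Big)^{\otimes i}\Big\rangle,\qquad\|\Xi_{Q,i}\|\le Cm_j.$$

The tensor powers have norm at most $C$ on $Q$ and do not depend on $\varphi$. After multiplication by $\mathbb 1_Q$, their empirical means therefore deviate from their expectations by at most $C\sqrt{\mathbf P(\bar U_1\in Q)/n}$ in mean norm. So level $j$ contributes at most
$$Cm_j\sqrt{2^{jd}/n}=Cm_jr_j^{-d/2}\Lambda^{d/2}n^{-1/2}.$$
The remainder at the last level obeys the same bound. Summing over $j$ proves both claims. ∎

In Case I, take $\Delta(g,\mathbf u)=\sup_{f\in\mathcal F}\operatorname{dev}_{\mathbf u}(f\circ g)$. Proposition 1 then follows from (a) and (5).

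Theorem 1 is trivial if $LD>n^{1/d}$. Otherwise it follows from (a), from (2) and from the rescaling above, because $|f(x)-f(y)|\le2(1\wedge|x-y|)$ for $f\in\mathcal F$.

### 7.3 Random projections and Case II

A *sign matrix* with $k$ rows has independent entries, uniform on $\{\pm k^{-1/2}\}$. We use the following form of the Johnson–Lindenstrauss lemma, obtained from Achlioptas (2003) by polarization. For a fixed list of $n^C$ vectors and $k\ge C'\ell$, a sign matrix $\Pi:H\to\mathbb R^k$ satisfies, with probability at least $1-1/n$,
$$|\langle\Pi v,\Pi v'\rangle-\langle v,v'\rangle|\le\zeta|v||v'|\quad\text{for all }v,v'\text{ in the list},\qquad\zeta=C''\sqrt{\ell/k}\le\tfrac12.\tag{6}$$

Let $\mathcal V_j$ be the space of functions that are polynomial of degree at most $\alpha\lceil\beta\rceil$ on each dyadic cube of level $j$, in both copies. Coefficients always refer to monomials in $2^j(u-c_Q)$. Let $G_j$ be the piecewise Taylor approximation of $G$ at level $j$, so that $|G-G_j|\le C\Lambda2^{-j\beta}$.

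Call $\Pi$ *good* if (6) holds for a list containing:

- the differences of points of $\mathcal S$;
- for $2^j\le n^2$, the coefficients of $G_j$ and the values of $G-G_j$ on $\Omega$.

A *code* of level $j$ is an element of $\mathcal V_j^k$ whose coefficients have entries in $n^{-2\beta-1}\mathbb Z\cap[-n^{\beta+1},n^{\beta+1}]$. There are at most $\exp(Ck\ell2^{jd})$ such codes. If $\Pi$ is good and $k\le n$, rounding $\Pi G_j$ gives a code $\gamma_j$ with
$$|\Pi G-\gamma_j|\le C\Lambda2^{-j\beta}\quad\text{on }\Omega.\tag{7}$$

In Case II, take $k=\lceil C\ell\rceil$. For each code $\gamma$ of level $J$, fix a maximizer $\varphi_\gamma$ of $\nu(\varphi\circ\gamma)$ among the $2$-Lipschitz functions $\varphi:\mathbb R^k\to[-1,1]$. Put
$$\Delta(g,\mathbf u)=\mathbf E_\Pi\max_\gamma\operatorname{dev}_{\mathbf u}(\varphi_\gamma\circ\Pi g).$$
By (3), $\mathbf E\Delta\le C\ell\theta$.

Let $f\in\mathcal F$ and let $\Pi$ be good. McShane's extension theorem and truncation give a $2$-Lipschitz $\tilde f:\mathbb R^k\to[-1,1]$ with $\tilde f\circ\Pi=f$ on $\mathcal S$. By (7),
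$$\nu(f\circ G)\le\nu(\varphi_{\gamma_J}\circ\Pi G)+C\eta.$$
Apply (5) and average over $\Pi$. The matrices that are not good contribute at most $2/n$. This proves Proposition 1 in Case II.

### 7.4 Gaussian averages

Let $y_1,\dots,y_N$ be points of a Euclidean space, with $N\le n^C$. For $s>0$ put
$$w_i^s(z)=\frac{e^{-|z-y_i|^2/(2s^2)}}{Z_s(z)},\qquad Z_s(z)=\sum_ie^{-|z-y_i|^2/(2s^2)},\qquad\bar y=\sum_iw_i^s(z)\,y_i.$$

**Lemma 7.2.** *If $z$ is within distance $s$ of some $y_i$, then for bounded integers $a,p\ge0$,*
$$\sum_i\|\nabla^pw_i^s(z)\|\,(s+|z-y_i|)^a\le C\ell^{(a+p)/2}s^{a-p},\tag{8}$$
$$\int_s^\infty\sum_iw_i^\tau(z)\frac{|z-y_i|^2}{\tau^2}\,\frac{d\tau}\tau\le C\ell.\tag{9}$$

*Proof.* We have $Z_s\ge e^{-1/2}$. If $|z-y_i|^2>4s^2\log N$, then $w_i^s\le CN^{-1}e^{-|z-y_i|^2/(4s^2)}$. This gives (8) for $p=0$.

Next, $\nabla w_i^s=s^{-2}w_i^s(y_i-\bar y)$. By induction, $\nabla^pw^s_i$ equals $s^{-2p}w_i^s$ times a bounded linear combination of tensors of order $p$. Each of these is, up to a permutation of indices, a tensor product of copies of $y_i-\bar y$ and of central moments of the weights. So the case $p=0$ implies (8).

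The integral in (9) equals $\log N-\log Z_s(z)$. ∎

For an interval $I=[s^-,s^+]$ with $|I|:=\log(s^+/s^-)\le C\ell$, define
$$\mathsf A\varphi(z)=\frac1{|I|}\int_I\sum_iw_i^s(z)\,\varphi(y_i)\,\frac{ds}s.$$

**Lemma 7.3.** *Let $\varphi$ be $1$-Lipschitz, with values in a Euclidean space. On the $s^-$-neighbourhood of the points $y_i$,*
$$|\mathsf A\varphi-\varphi|\le C\ell s^+,\qquad\|\nabla\mathsf A\varphi\|\le C\ell/|I|,\qquad\|\nabla^p\mathsf A\varphi\|\le C\ell^2(s^-)^{1-p}\quad(p=2,3).$$
*On their $(s^-/2)$-neighbourhood, $\mathsf A\varphi$ is $C\ell/|I|$-Lipschitz.*

*Proof.* The first and third bounds follow from (8). For the second,
$$\nabla\sum_iw_i^s\varphi(y_i)=s^{-2}\sum_iw_i^s\,(\varphi(y_i)-\varphi(z))\otimes(y_i-\bar y).\tag{10}$$
By Cauchy–Schwarz its norm is at most $s^{-2}\sum_iw_i^s|z-y_i|^2$, so (9) applies.

For the last claim, let $\delta=|z-z'|$. The segment $[z,z']$ stays within $s^-\vee\delta$ of the points. By (9), the scales $s\ge\delta$ contribute at most $C\ell\delta$ to the difference of the two integrals. By (8), a scale $s<\delta$ contributes at most $\delta+Cs\sqrt\ell$. These scales therefore contribute at most $\delta|I|+C\delta\sqrt\ell$ in total. ∎

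### 7.5 Case III: removing the coarse scales

Let $C_1=C_1(\alpha,d)$ be the constant in (11) below, and put
$$\Theta=\ell^{4C_1},\qquad\lambda=1\wedge\Theta^{2\alpha}r^{\alpha-1}.$$
If $\alpha\ge2$ and $r\le\Theta^{-2}$, we say that we are in *subcase A* and set $R=r\Theta$. Otherwise we set $R=1$; in that event $\lambda=1$.

In the low regime, let
$$a_j=r^\alpha2^{(J-j)(\alpha+1/4)},\qquad b_j=r^{\alpha-1}2^{(J-j)(\alpha-3/4)}.$$
In the high regime, let $a_j=1$. We always have $a_0\ge1$ and $a_J=r^\alpha$. In the low regime $\alpha\le(d-1)/2$, so in both regimes
$$\sum_{j\le J}a_j\sqrt{2^{jd}/n}\le Cr^\alpha\theta.$$

**Lemma 7.4.** *Every $f\in\mathcal F$ can be written as $f_1+f_2$, where $\ell^{-C_1}f_1\in\mathcal C_g\cap\mathcal C_{g'}$ in subcase A and $f_1=0$ otherwise. Moreover:*

(i) *On $\mathcal S$, the function $f_2$ is $\lambda$-Lipschitz and bounded by $1$.*

(ii) *For $0\le j\le J$, the function $f_2\circ G$ is uniformly within $Ca_j$ of $\mathcal V_j$.*

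(iii) *If $\alpha\ge2$, then for $x,y\in\mathcal S$ we have $|\nabla f_2(x)|\le\lambda$ and*
$$|f_2(y)-f_2(x)-\langle\nabla f_2(x),y-x\rangle|\le2\lambda|y-x|^2/r.$$

(iv) *If $\alpha\ge2$, then $\nabla f_2\circ G=\sum_{j=0}^JV_j+V_\infty$. Here $V_j\in\mathcal V_j\otimes H$ has coefficients of norm at most $Cb_j$, and $|V_\infty|\le Cr^{\alpha-1}$.*

*Proof.* Outside subcase A, (i) and (iii) are clear.

In subcase A, let $T_u$ be the Taylor polynomial of $f$ of degree $\alpha-1$ at $G(u)$, for $u\in\Omega$. Put $f_1=\sum_uw_u^RT_u$, with weights built on the points $G(u)$. Let $x\in\mathcal X$ be within distance $R$ of $\mathcal S$. This includes the full ranges of $g$ and $g'$. Let $T$ be the Taylor polynomial of $f$ of degree $\alpha-1$ at $x$.

For $i\le\alpha$, the $i$-th derivatives at $x$ of $f-T_u$ and of $T-T_u$ have norm at most $C|x-G(u)|^{\alpha-i}$. Apply Leibniz's rule and (8) to $f_2=\sum_uw_u^R(f-T_u)$ and to $f_1-T=\sum_uw_u^R(T_u-T)$. This gives
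$$\|\nabla^if_2(x)\|\le\tfrac12\ell^{C_1}R^{\alpha-i}\ \ (i\le\alpha),\qquad\|\nabla^if_1(x)\|\le\ell^{C_1}R^{\alpha-i}\ \ (\alpha\le i\le\alpha+d).\tag{11}$$
The claim on $f_1$ follows. Since $\ell^{C_1}R^{\alpha-1}\le\lambda$, so do (i) and (iii): integrate along the segment when $|x-y|\le R$, and use the bounds on $f_2$ and $\nabla f_2$ otherwise.

Claim (ii) is trivial in the high regime. In the low regime, fix $i\in\{0,1\}$ with $i<\alpha$, and put $\rho=2^{J-j}$, so that $r_j=r\rho$. We approximate $\nabla^if_2\circ G$ by a piecewise polynomial of level $j$, with error at most $Cr_j^{\alpha-i}\rho^{1/4}$.

If $r_j\ge R$, the zero polynomial works. Indeed, in subcase A we then have $\rho^{1/4}\ge\ell^{C_1}$.

If $r_j<R$, fix a cube $Q$ of level $j$. Let $T_Q$ be the Taylor polynomial of $f$ of degree $\alpha-1$ minus that of $f_1$ of degree $\alpha$, both taken at $G(c_Q)$. On $G(Q)$,
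$$\|\nabla^i(f_2-T_Q)\|\le Cr_j^{\alpha-i}\big(1+\mathbb 1_{A}\,\ell^{C_1}\rho/\Theta\big)\le Cr_j^{\alpha-i}\rho^{1/4},$$
because $\rho<\Theta$ in subcase A. If $\alpha=1$, then $T_Q$ is constant and we are done. If $\alpha\ge2$, then $R\le\Theta^2r$ and $\rho\le\Theta^2$. The map $\nabla^iT_Q$ is $C\ell^{C_1}R^{\alpha-i-1}$-Lipschitz within distance $CR$ of $G(c_Q)$. Replacing $G$ by $G_j$ in $\nabla^iT_Q\circ G$ thus costs at most $\ell^Cr^{\alpha-i-1}\eta\le r^{\alpha-i}$, and produces a polynomial.

The case $i=0$ is (ii). For $i=1$, take differences of successive approximations. The coefficients of a polynomial of bounded degree are at most $C$ times its supremum on the cube, which gives (iv). ∎

From now on, the list in (6) also contains the vectors $\nabla f_2(G(u))$ and $V_\infty(u)$ for $u\in\Omega$, and the coefficients of the $V_j$.

### 7.6 Case III: a random map with a derivative of low rank

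Set
$$k=\lceil\ell^3\Theta^{4\alpha}\rceil,\qquad j_0=J-\lceil\log_2(k\ell)\rceil,\qquad W=2^{\lceil\sqrt\ell\rceil},\qquad s_*=r\theta^{1/2},\qquad s^*=r\theta^{1/4}.$$
Let $\eta_0\le\ell^C\eta$ be the right-hand side of (7) at level $j_0$. Choose $q=\lceil C\log\ell\rceil$ so that $2^{-q}\lambda\eta_0\le r^{\alpha-1}\eta$.

We write $a\lessapprox b$ if $a\le e^{C(\log\ell)^2}b$. Such a factor absorbs any product of $O(q)$ powers of $\ell$. It is negligible compared with $W$, and $W$ is negligible compared with every negative power of $\theta$.

An *anchor* is a code $\gamma$ of level $j_0$. There are at most $e^{CM}$ anchors. Fix one, and let $\mathcal Z$ be the $s_*$-neighbourhood of $\gamma(\Omega)$.

Since $\log(s^*/s_*)\ge c\ell$, we can place intervals $I_t=[s_t^-,s_t^+]$, $0\le t\le q$, inside $[2s_*,s^*]$, with
$$|I_t|=c'\ell/(t+1)^2,\qquad s_t^+\le s_{t-1}^-/W.$$
Let $\mathsf A_t$ be the operator of Lemma 7.3 for the interval $I_t$ and the points $\gamma(u)$, $u\in\Omega$. Put $\pi_t=\mathsf A_t(\mathrm{id})$ and $\Sigma_t=\nabla\pi_t$. On $\mathcal Z$ we have $\|\Sigma_0\|\le C$. For $t\ge1$, both $\|\Sigma_t\|$ and the Lipschitz constant of $\pi_t$ on $\mathcal Z$ are at most $C_2t^2$.

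Let $B_2,\dots,B_q$ be independent sign matrices, independent of $\Pi$, where $B_t$ has size $k_t\times k$ and $k_t=\lceil8C_2^2t^4\rceil$. Define
$$N_t=I-B_t^\top B_t,\qquad K_1=\Sigma_1,\qquad K_t=K_{t-1}N_t\Sigma_t,\qquad Y_t=K_{t-1}B_t^\top,$$
$$\pi(z)=\pi_1(z)+\sum_{t=2}^qK_{t-1}(z)\,N_t\,(\pi_t(z)-z).$$

**Lemma 7.5.** *The following hold on $\mathcal Z$.*

(a) *For every value of $B=(B_t)$, we have $|\pi(z)-z|\lessapprox s_1^+$, $\ |\pi(z)-\pi(z')|\lessapprox|z-z'|$, $\ \|\nabla\pi\|\lessapprox1$ and $\|\nabla^2\pi\|\lessapprox1/s_*$.*

(b) $\mathbf E_B|\pi(z)-\pi(z')|\le C|z-z'|$.

(c) $\big\|\nabla\pi-K_q-\sum_{t=2}^qY_tB_t\big\|\lessapprox1/W$. *Moreover, $\mathbf E_B\|K_t\|^2\le C4^{-t}$ and $\mathbf E_B\|Y_t\|^2\le C4^{-t}$.*

*Proof.* For fixed vectors $v,v'$, a direct computation gives $\mathbf E\langle v,N_tv'\rangle^2\le2|v|^2|v'|^2/k_t$. Since $B_t$ is independent of $K_{t-1}$,
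$$\mathbf E\|K_t\|^2\le\frac{2\|\Sigma_t\|^2}{k_t}\,\mathbf E\|K_{t-1}\|^2\le\frac14\,\mathbf E\|K_{t-1}\|^2,\qquad\mathbf E\|Y_t\|^2=\mathbf E\|K_{t-1}\|^2.$$
This proves the moment bounds.

For every $B$ we have $\|N_t\|\le2k$. By Lemma 7.3, $\|\nabla^pK_t\|\lessapprox(s_t^-)^{-p}$ for $p\le2$ on the $s_t^-$-neighbourhood of $\gamma(\Omega)$. Hence $\|K_t(z)-K_t(z')\|\lessapprox|z-z'|/s_t^-$ on $\mathcal Z$. We also have $|\pi_t(z)-z|\lessapprox s_{t-1}^-/W$. These bounds give (a).

They also show that the terms in which $K_{t-1}$ varies are smaller by a factor $W$. Up to an error $\lessapprox|z-z'|/W$,
$$\pi(z)-\pi(z')=\pi_1(z)-\pi_1(z')+\sum_{t\ge2}K_{t-1}(z)N_tv_t,\qquad v_t=\pi_t(z)-z-\pi_t(z')+z'.$$
The vector $v_t$ does not depend on $B$, and $|v_t|\le Ct^2|z-z'|$. The $t$-th term therefore has mean norm at most $C2^{-t}|z-z'|$. This proves (b).

Similarly, up to an error $\lessapprox1/W$,
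$$\nabla\pi=K_1+\sum_{t\ge2}K_{t-1}N_t(\Sigma_t-I)=K_1+\sum_{t\ge2}\big(K_t-K_{t-1}+Y_tB_t\big).$$
The sum telescopes, which proves (c). ∎

Let $\mathcal B$ be the set of $2\lambda$-Lipschitz functions $\mathbb R^k\to[-1,1]$. For $\varphi\in\mathcal B$, put $\mathsf S\varphi=(\mathsf A_0\varphi)\circ\pi$. By (a), $\pi$ maps $\mathcal Z$ into the $(s_0^-/2)$-neighbourhood of $\gamma(\Omega)$. Lemmas 7.3 and 7.5 then give, on $\mathcal Z$,
$$
\begin{gathered}
|\mathsf S\varphi|\le1,\qquad|\mathsf S\varphi-\varphi|\lessapprox\lambda s^*\lessapprox r^\alpha\theta^{1/4},\qquad\|\nabla^2\mathsf S\varphi\|\lessapprox\lambda/s_*,\\
|\mathsf S\varphi(z)-\mathsf S\varphi(z')|\le C\lambda|\pi(z)-\pi(z')|.
\end{gathered}\tag{12}
$$

### 7.7 Case III: end of the proof of Proposition 1

For $\varphi\in\mathcal B$, write $v_\varphi=(\nabla\mathsf A_0\varphi)\circ\gamma$. Then $|v_\varphi|\le C\lambda$. In Steps 1 and 2, the matrices $\Sigma_0$, $K_q$ and $Y_t$ are evaluated at $\gamma(u)$ and viewed as functions on $\Omega$.

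Let $C_3$ be a large constant. If $\alpha\ge2$, let $\mathcal E$ be the set of sums $V=\sum_{j=0}^JV_j$, where $V_j\in\mathcal V_j^k$ has coefficients of norm at most $C_3b_j$. If $\alpha=1$, let $\mathcal E=\{0\}$. Let $\Phi$ be the set of $\varphi\in\mathcal B$ such that, on $\Omega$:

- **(P1)** $\varphi\circ\gamma$ is uniformly within $C_3a_j$ of $\mathcal V_j$ for every $j\le J$;
- **(P2)** $|v_\varphi-\Sigma_0V|\le C_3r^{\alpha-1}$ for some $V\in\mathcal E$.

We shall build a finite family of tests $\mathcal T_{\gamma,B}$ that depends only on $(\gamma,B)$. To analyse it, we fix $G$, $f$ and a good $\Pi$, and take $\gamma=\gamma_{j_0}$ from (7). Let $\tilde f\in\mathcal B$ satisfy $\tilde f\circ\Pi=f_2$ on $\mathcal S$. It exists by Lemma 7.4(i), (6) and McShane's theorem.

**Step 1: $\tilde f$ belongs to $\Phi$.** We have $|\tilde f\circ\gamma-f_2\circ G|\le2\lambda\eta_0\le r^\alpha$, so (P1) follows from Lemma 7.4(ii). For $\alpha=1$, (P2) is immediate.

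Let $\alpha\ge2$. Fix $u\in\Omega$, and put $z=\gamma(u)$ and $v=\Pi\nabla f_2(G(u))$. By Lemma 7.4(iii) and (6), every $y\in\gamma(\Omega)$ satisfies
$$|\tilde f(y)-\tilde f(z)-\langle v,y-z\rangle|\le C\lambda\big(\zeta|y-z|+|y-z|^2/r+\eta_0\big).$$
Insert this in (10) and use (8). We obtain
$$|v_{\tilde f}(u)-\Sigma_0v|\le C\lambda\big(\zeta\ell+\ell^{3/2}s^*/r+\ell^{1/2}\eta_0/s_*\big)\le Cr^{\alpha-1},$$
because $\zeta\ell\le C\Theta^{-2\alpha}$. Lemma 7.4(iv) and (6) now give (P2).

**Step 2: tests for the middle scales.** Put $\delta=\Pi G-\gamma$, so that $|\delta|\le\eta_0$. For $\varphi\in\Phi$, expand $\mathsf S\varphi$ to first order at $\gamma(u)$. In the gradient, replace $\nabla\mathsf A_0\varphi(\pi(\gamma))$ by $v_\varphi$, and apply Lemma 7.5(c). These three operations cost $\lessapprox\lambda\eta_0(\eta_0/s_*+1/W)$, which is less than $r^{\alpha-1}\eta$. Hence
$$\nu(\mathsf S\varphi\circ\Pi G)=\nu(\mathsf S\varphi\circ\gamma)+\sum_{t=2}^q\big\langle Y_t^\top v_\varphi,\ \varsigma B_t\delta\big\rangle_{L^2}+O\big(r^{\alpha-1}\eta+\lambda\eta_0\|K_q\|_{L^2}\big).\tag{13}$$
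We show that both factors in each inner product are close to a small subspace.

For the second factor, let $i_t=J-\lceil6\log_2t\rceil\ge j_0$. The function $\varsigma B_t(\Pi G_{i_t}-\gamma)$ belongs to $\mathcal V_{i_t}^{k_t}$, a space of dimension at most $CM/t^2$. So $\varsigma B_t\delta$ lies within
$$e_t=\|B_t\Pi(G-G_{i_t})\|_{L^2}$$
of that space, and $\mathbf E_Be_t^2\le Ct^{12\beta}\eta^2$.

For the first factor, suppose $\alpha\ge2$. Write the coefficients of $V_j$ as $b_j2^{(J-j)/4}2^{jd/2}$ times new coordinates. In these coordinates, $\mathcal E$ lies in a Euclidean ball of radius $C$. The linear map $V\mapsto Y_t^\top\Sigma_0V\in L^2$ has squared Hilbert–Schmidt norm at most
$$C\|Y_t\|_{L^2}^2\sum_{j\le J}b_j^2\,2^{(J-j)/2}\,2^{jd}\le C\|Y_t\|^2_{L^2}\,r^{2\alpha-2}M,$$
since $2\alpha-1<d$. Its singular values beyond the first $\lceil M/t^2\rceil$ are therefore at most $Ct\,r^{\alpha-1}\|Y_t\|_{L^2}$.

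Let $\mathcal H_t$ be the span of $\mathcal V_{i_t}^{k_t}$ and the first $\lceil M/t^2\rceil$ left singular vectors. If $\alpha=1$, let $\mathcal H_t=\mathcal V_{i_t}^{k_t}$. In both cases, (P2) gives
$$\operatorname{dist}(Y_t^\top v_\varphi,\mathcal H_t)\le Ct\,r^{\alpha-1}\|Y_t\|_{L^2}\qquad\text{for all }\varphi\in\Phi.$$

In (13), replace $\varsigma B_t\delta$ by its orthogonal projection on $\mathcal H_t$. The error is at most the product of the two distances to $\mathcal H_t$. Thus, uniformly over $\varphi\in\Phi$, the quantity $\nu(\mathsf S\varphi\circ\Pi G)$ is within
$$\mathrm{Err}=Cr^{\alpha-1}\eta+C\lambda\eta_0\|K_q\|_{L^2}+Cr^{\alpha-1}\sum_tt\,\|Y_t\|_{L^2}\,e_t$$
of an element of the linear space
$$\mathcal L=\Big\{\varphi\mapsto a\,\nu(\mathsf S\varphi\circ\gamma)+\sum_t\langle Y_t^\top v_\varphi,h_t\rangle_{L^2}\ :\ a\in\mathbb R,\ h_t\in\mathcal H_t\Big\}.$$
By Cauchy–Schwarz and Lemma 7.5(c),
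$$\mathbf E_B\,\mathrm{Err}\le Cr^{\alpha-1}\eta\Big(1+\sum_tt^{1+6\beta}2^{-t}\Big)\le C\Psi.$$

The space $\mathcal L$ consists of bounded functions on $\Phi$. It depends only on $(\gamma,B)$ and has dimension at most $CM$. Take a $1/4$-net of its unit sphere for the supremum norm. For each element of the net, choose a $\varphi\in\Phi$ at which its absolute value is at least $3/4$. We obtain $\mathcal N\subset\Phi$, of cardinality at most $e^{CM}$, such that $\sup_\Phi|l|\le2\max_{\mathcal N}|l|$ for all $l\in\mathcal L$.

The *middle tests* are the functions $\mathsf S\varphi$ with $\varphi\in\mathcal N$. By Step 1,
$$|\nu(\mathsf S\tilde f\circ\Pi G)|\le2\max_{\varphi\in\mathcal N}|\nu(\mathsf S\varphi\circ\Pi G)|+3\,\mathrm{Err}.\tag{14}$$

**Step 3: tests for the fine scales.** Let $j_1=J+\log_2W$. For each code $\gamma'$ of level $j_1$ with $\gamma'(\Omega)\subset\mathcal Z$, choose $\varphi\in\mathcal B$ that maximizes $\nu((\varphi-\mathsf S\varphi)\circ\gamma')$. Call $\psi_{\gamma'}=\varphi-\mathsf S\varphi$ a *fine test*.

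The code $\gamma_{j_1}$ of (7) is within $C\eta/W$ of $\Pi G$, so it takes values in $\mathcal Z$. Every function $\varphi-\mathsf S\varphi$ has Lipschitz constant $\lessapprox\lambda$ on $\mathcal Z$. Hence
$$\nu\big((\tilde f-\mathsf S\tilde f)\circ\Pi G\big)\le\nu(\psi_{\gamma_{j_1}}\circ\Pi G)+r^{\alpha-1}\eta.\tag{15}$$
Let $\mathcal T_{\gamma,B}$ be the set of all middle and fine tests.

**Step 4: the penalty.** Say that an anchor *fits* $\Pi g$ if its restriction $\gamma^\pm$ to one of the two copies of $\Gamma$ is uniformly within $\eta_0$ of $\Pi g$. Define
$$\Delta(g,\mathbf u)=\mathbb 1_A\,\ell^{C_1}\sup_{\varphi\in\mathcal C_g}\operatorname{dev}_{\mathbf u}(\varphi\circ g)+\mathbf E_{\Pi,B}\ \max_{\gamma\text{ fits }\Pi g}\ \max_{\psi\in\mathcal T_{\gamma,B}}\operatorname{dev}_{\mathbf u}(\psi\circ\Pi g).$$
An empty maximum is zero. By Lemma 7.1(b), the first term has expectation at most $C\ell^{C_1}\Theta^{-1/2}r^\alpha\theta\le C\Psi$.

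For the second term, fix $\Pi$ and $B$. Over all anchors there are at most $e^{CM}$ middle tests. For each of them, (12) shows that $F=\mathsf S\varphi\circ\Pi g$ is within $r^\alpha$ of $\varphi\circ\gamma^\pm$. By (P1), $F$ is within $Ca_j$ of some $F_j\in\mathcal V_j$ for every $j\le J$. Write
$$F=F_0+\sum_{j=1}^J(F_j-F_{j-1})+(F-F_J).$$
Apply the first bound in (3) to the piecewise polynomial terms, and the second bound to $F-F_J$. The expected maximum over the middle tests is at most
$$C\sum_{j\le J}a_j\sqrt{2^{jd}/n}+Cr^\alpha\theta\le C\Psi.$$

The logarithm of the total number of fine tests is $\lessapprox W^dM$, and each of them is $\lessapprox r^\alpha\theta^{1/4}$ in supremum norm. By (3), their expected maximum is $\lessapprox W^{d/2}\theta^{1/4}r^\alpha\theta$, hence at most $C\Psi$. Therefore $\mathbf E\Delta(g,\bar{\mathbf U})\le C\Psi$.

**Step 5: proof of (4).** On $\mathcal S$, the function $f_1=f-f_2$ is $2$-Lipschitz and bounded by $2$. So (5) bounds $\nu(f_1\circ G)$ by the right-hand side of (4).

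For good $\Pi$, adding (14) and (15) gives
$$\nu(f_2\circ G)\le3\max_{\psi\in\mathcal T_{\gamma,B}}|\nu(\psi\circ\Pi G)|+3\,\mathrm{Err}+C\Psi.$$
The anchor $\gamma$ fits both $\Pi g$ and $\Pi g'$, and it does not depend on $B$. By (12), every $\psi\in\mathcal T_{\gamma,B}$ satisfies
$$|\psi(z)-\psi(z')|\le C\big\{1\wedge(|z-z'|+|\pi(z)-\pi(z')|)\big\}.$$
Take $z=\Pi g(u_i)$ and $z'=\Pi g'(u_i')$. By Lemma 7.5(b) and (6), the mean of this bound over $B$ is at most $C(1\wedge|g(u_i)-g'(u_i')|)$.

Apply (5) to $\psi\circ\Pi$ and average over $B$ and $\Pi$. The matrices that are not good contribute at most $2/n$. Taking the supremum over $f\in\mathcal F$ proves (4). This completes the proof of Proposition 1. ∎

### 7.8 Proof of the lower bound in Theorem 3

We return to the notation of Section 3 and treat the three terms separately.

**Sample size.** Let $p=\lfloor D/d\rfloor$, and split the first $pd$ coordinates into $d$ blocks of size $p$. Let $\mathsf s(x)\in\mathbb R^d$ be the vector of block sums. If $F$ is a smooth function on $\mathbb R^d$ whose partial derivatives of order at most $\alpha$ are bounded by $1$, then $F\circ\mathsf s\in\mathcal F$.

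Fix $\psi,\chi\in C_c^\infty((0,1)^d)$ with $\int\psi=1$ and $\chi(x)=x_1$ near the support of $\psi$. Let $1/h$ be an integer, and divide $[0,1]^d$ into cubes $Q=o_Q+[0,h]^d$. Put
$$v=\tfrac12(p\wedge h^{-1}),\qquad a=c\min\big\{1,\ (nh^d)^{-1/2},\ ph^{\beta-1}/v\big\}.$$
For signs $\tau=(\tau_Q)$, define
$$T_\tau(u)=u+ah\sum_Q\tau_Q\,\psi\Big(\frac{u-o_Q}h\Big)e_1.$$
For small $c$, the map $T_\tau$ is a diffeomorphism of each cube $Q$.

Let $g_\tau$ repeat the $j$-th coordinate of $(v/p)T_\tau$ throughout block $j$, and vanish in the remaining coordinates. The choice of $a$ ensures that $g_\tau\in\mathcal G_\beta^*$. The density of $T_\tau\sharp\,\mathcal U_d$ is $1+O(a)$, and changing $\tau_Q$ changes it only on $Q$. The corresponding laws of $n$ clean observations are therefore at squared Hellinger distance at most $Cna^2h^d\le1$.

Let $F_Q(y)=c(vh)^\alpha\chi((y/v-o_Q)/h)$. These functions have disjoint supports and $vh\le1$, so every signed sum $\sum_Q\pm F_Q\circ\mathsf s$ belongs to $\mathcal F$. Moreover,
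$$\int F_Q\circ\mathsf s\ d(g_\tau\sharp\,\mathcal U_d)=c(vh)^\alpha h^d\Big(\int\chi+a\tau_Q\Big).$$
Any estimator $\hat P$ thus yields estimates $\hat\tau_Q$ of the signs such that
$$\mathsf d_{\mathcal F}(\hat P,g_\tau\sharp\,\mathcal U_d)\ge ca(vh)^\alpha h^d\,\#\{Q:\hat\tau_Q\ne\tau_Q\}.$$
By Assouad's lemma (Tsybakov, 2009, Theorem 2.12), the Hellinger bound forces the expected number of errors to be at least $ch^{-d}$ for some $\tau$. Since $p\asymp D$, the minimax risk is at least
$$c\,(1\wedge Dh)^\alpha\min\big\{1,\ (nh^d)^{-1/2},\ h^{\beta-1}(1\vee Dh)\big\}.$$

It remains to choose $h$.

- If $D\le n^{1/(2\beta+d-2)}$, the choices $h\asymp n^{-1/(2\beta+d-2)}$ and $h=1/D$ give the two terms in the first line of (1).
- If $n^{1/(2\beta+d-2)}<D\le n^{\beta/d}$, take $h\asymp(D^2n)^{-1/(2\beta+d)}$.
- If $D>n^{\beta/d}$, take $h\asymp n^{-1/d}$.

In each case the bound is at least $c\Psi(n,D)$.

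**Noise.** The function $f_0(x)=\sin(x_1+\dots+x_D)$ belongs to $\mathcal F$. Let $t=(\sigma/\sqrt D)\wedge(1/D)$, and let $\mathbf 1$ be the vector of ones. The generator $g\equiv0$ with noise $t\mathbf 1$ and the generator $g\equiv t\mathbf 1$ without noise produce the same data. Testing with $f_0$ shows that the minimax risk is at least $\frac12\sin(1\wedge\sqrt D\sigma)$.

**Contamination.** For $i=0,1$, let $g_i(u)=(u_1+i\varepsilon/2)\mathbf 1/(2D)$. Testing with $f_0$ shows that the two targets are at distance at least $c\varepsilon$.

Couple the two latent samples by shifting the first coordinate by $\varepsilon/2$ modulo $1$. The two clean samples then differ in a binomial number of points with mean $\varepsilon n/2$. With probability at least $1/2$ this number is at most $\varepsilon n$, and the adversary can make the samples identical. The minimax risk is therefore at least $c\varepsilon$.

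The largest of the three bounds proves Theorem 3. ∎
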